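# Eigenvalues emerging from the threshold in window-coupled layers: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two three-dimensional Dirichlet layers are coupled through a bounded window. We classify the eigenvalues that emerge from the threshold under an arbitrary analytic deformation of an arbitrary window, with no regularity, simplicity or sign assumption. Their distance to the threshold is asymptotic to $c\,\varepsilon^k|\ln\varepsilon|^b$ with $b\in\{-1,-\frac12,0,1\}$, except for at most one distance, which is exponentially small. All five laws occur. We compute all leading constants when the first variation is nondegenerate, and we prove the conjectures made by Borisov in 2007.

## 1. Introduction and results

### 1.1. Setting

Fix $0<d\le\pi$. Write $x=(x',x_3)$, and let $(\rho,\varphi)$ be polar coordinates for $x'\in\mathbb R^2$. A *window* is a nonempty bounded open set $\omega\subset\mathbb R^2$. Let $H_\omega$ be the Dirichlet Laplacian in
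$$\Pi_\omega=\big(\mathbb R^2\times((-d,0)\cup(0,\pi))\big)\cup(\omega\times\{0\}).$$
Its essential spectrum is $[1,\infty)$. Let $N(\omega)$ be the number of eigenvalues below $1$, with multiplicity.

All functions are real. If $d=\pi$ we consider only functions even in $x_3$, since the odd ones contribute no spectrum below $1$. For $d<\pi$, put $\gamma=1$ and $\chi=\mathbf 1_{\{x_3>0\}}\sin x_3$. For $d=\pi$, put $\gamma=2$ and $\chi=|\sin x_3|$. Set $\Gamma=\gamma\pi^2$.

Let $\mathcal B$ be the space of weak solutions of $-\Delta\Psi=\Psi$ that are locally in $H^1_0(\Pi_\omega)$ and bounded near infinity. It is finite-dimensional (see §2). Separation of variables gives
$$\Psi=\Big(a(\Psi)+\frac{p(\Psi)\cdot x'}{\rho^2}\Big)\chi+O(\rho^{-2}),\qquad a(\Psi)\in\mathbb R,\quad p(\Psi)\in\mathbb R^2 .$$
Put $\mathcal B_0=\ker a$ and $\mathcal E=\ker a\cap\ker p=\mathcal B\cap L^2$. On $\mathcal E$, $\|\cdot\|$ is the $L^2$ norm.

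If $\partial\omega$ is smooth, then near the edge of the window
$$\Psi=l_\Psi(s)\sqrt r\,\sin(\theta/2)+O(r),\qquad l_\Psi\in C^\infty(\partial\omega).\tag{1}$$
Here $s$ is arc length and $(r,\theta)$ are polar coordinates in the normal plane, with $\theta=0,2\pi$ on the wall. We quote this local regularity result from [1, Lemma 1.4]; see [5] for the general theory.

An *analytic deformation* is a family $\omega_\varepsilon=\Phi_\varepsilon(\omega)$, where the power series $\Phi_\varepsilon-\mathrm{id}=\varepsilon V+\varepsilon^2V_2+\cdots$ converges in $W^{1,\infty}(\mathbb R^2;\mathbb R^2)$ and is supported in a fixed disc. Its *first variation* is the quadratic form
$$B[\Psi]=\int_{\Pi_\omega}\Big(2\nabla'\Psi\cdot(DV)\nabla'\Psi-(|\nabla\Psi|^2-\Psi^2)\operatorname{div}V\Big)dx,\qquad\Psi\in\mathcal B,\tag{2}$$
where $\nabla'=\nabla_{x'}$. We write $n_\pm$ for the positive and negative indices of a form, and $L=|\ln\varepsilon|$.

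### 1.2. Previous results

The best result I know for critical windows is Borisov's [1, Theorems 1.5 and 1.6]. He takes a smooth simply connected window and moves its boundary by $\varepsilon\beta(s)$ along the normal. He proves that nothing emerges if $\mathcal B=0$. If $\mathcal B=\mathbb R\Psi$ with $\Psi=\chi+O(\rho^{-2})$, he gives first- and second-order sign conditions for emergence and finds the exponentially small gap. He leaves the other cases open and makes three conjectures:

- The number of emerging eigenvalues is $\dim\mathcal B$.
- If $\dim\mathcal B=1$, the sign of $\int\beta l_\Psi^2\,ds$ decides whether an eigenvalue emerges.
- In the two remaining one-dimensional cases, the gaps behave like $\varepsilon/L$ and $\varepsilon$.

Small windows are treated in [6, 7], planar strips in [2, 3], and elliptical windows, by bracketing and numerically, in [11]. For planar Schrödinger operators the exponential, $\varepsilon/L$ and $\varepsilon$ laws go back to Klaus and Simon [10]. See also Holden [8] and, for monotone radial perturbations, Christiansen, Datchev and Griffin [4].

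### 1.3. New results

**Theorem 1 (classification).** *Take any window and any analytic deformation. For small $\varepsilon>0$ the number $J=N(\omega_\varepsilon)-N(\omega)$ is constant, and*
$$n_+(B)\le J\le n_+(B)+\dim\ker B .$$
*The lowest $N(\omega)$ eigenvalues stay away from $1$. Write the others as $1-t_j$, with $t_1\ge\dots\ge t_J>0$. With at most one exception,*
$$t_j\sim c_j\,\varepsilon^{k_j}L^{b_j},\qquad c_j>0,\quad k_j\in\{1,2,\dots\},\quad b_j\in\{-1,-\tfrac12,0,1\}.\tag{3}$$
*The exception, if present, is*
$$t_J=e^{-M(\varepsilon)}\big(1+O(e^{-c/\varepsilon})\big),\qquad c>0,\tag{4}$$
*where $M$ is meromorphic near $0$ and $M(\varepsilon)\to+\infty$ as $\varepsilon\downarrow0$.*

*For fixed large $R$, every corresponding eigenfunction, pulled back by $\Phi_\varepsilon$ and normalized in $H^1(\Pi_\omega\cap\{\rho<R\})$, is within $O(\varepsilon)$ of $\mathcal B$ in that norm.*

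To state the constants, put $\mathcal P=\{\Psi\in\mathcal B_0:B(\Psi,\mathcal E)=0\}$ and $\mathcal R=\mathcal P\cap\mathcal E$. Define, with multiplicity:

- $\mu_i$, the positive eigenvalues of $B|_{\mathcal E}$ relative to $\|\cdot\|^2$;
- $s_i$, the nonzero singular values of the pairing $B:\mathcal R\times(\mathcal B_0/\mathcal E)\to\mathbb R$, for the norms $\|\cdot\|$ and $|p(\cdot)|$;
- $\nu_i$, the positive eigenvalues of $B$ on $\mathcal P/\mathcal R$ relative to $|p(\cdot)|^2$.

We also use the linear equation
$$B(\Psi_*,\Psi)=a(\Psi)\quad\text{for all }\Psi\in\mathcal B.\tag{5}$$

**Theorem 2 (constants).** *In the setting of Theorem 1, let $J_0=n_+(B|_{\mathcal B_0})$.*

*(a) The gaps $t_1,\dots,t_{J_0}$ are asymptotic to the numbers*
$$\mu_i\,\varepsilon,\qquad \frac{2s_i}{\sqrt\Gamma}\,\frac{\varepsilon}{\sqrt L},\qquad\frac{4\nu_i}{\Gamma}\,\frac\varepsilon L .$$

*(b) Suppose $a\not\equiv0$ and (5) has a solution in $\mathcal E$. Let $\Psi_*$ be the one of least norm. Then $J>J_0$ and*
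$$t_{J_0+1}\sim\frac{\varepsilon^2L}{\Gamma\|\Psi_*\|^2}.$$

*(c) Suppose $B$ is nondegenerate, and let $\Psi_*$ solve (5). If $\Psi_*=0$ or $a(\Psi_*)<0$, then $J=J_0$. Otherwise $J=J_0+1$. In that case $t_J$ is given by (b) if $\Psi_*\in\mathcal E$, while*
$$t_J\sim\frac{2\varepsilon^2}{\Gamma^2|p(\Psi_*)|^2}\ \ \text{if }\Psi_*\in\mathcal B_0\setminus\mathcal E,\qquad \ln t_J=-\frac{2\Gamma a(\Psi_*)}{\varepsilon}+O(1)\ \ \text{if }a(\Psi_*)>0 .$$

**Theorem 3 (Borisov's conjectures).** *Let $\omega$ be smooth, with outer normal $\mathbf n$, and put $\beta=V\cdot\mathbf n$.*

*(a) We have $B[\Psi]=\frac\pi2\int_{\partial\omega}\beta\,l_\Psi^2\,ds$, and the map $\Psi\mapsto l_\Psi$ is injective on $\mathcal B$.*

*(b) There is $\delta>0$ such that every open set $\omega'$ with $\omega\subsetneq\omega'\subset\{\operatorname{dist}(\cdot,\omega)<\delta\}$ satisfies $N(\omega')=N(\omega)+\dim\mathcal B$.*

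*(c) Let $\mathcal B=\mathbb R\Psi\neq0$ and $I=\int\beta l_\Psi^2\,ds$. If $I<0$, no eigenvalue emerges. If $I>0$, exactly one does, and*
$$\ln t_1=-\frac{4\pi\gamma\, a(\Psi)^2}{I\varepsilon}+O(1),\qquad t_1\sim\frac{2I}{\pi\gamma|p(\Psi)|^2}\,\frac\varepsilon L,\qquad t_1\sim\frac{\pi I}{2\|\Psi\|^2}\,\varepsilon$$
*for $\Psi\notin\mathcal B_0$, $\Psi\in\mathcal B_0\setminus\mathcal E$ and $\Psi\in\mathcal E$, respectively.*

The first formula in (c) is Borisov's case, with $\mathfrak i_1=I/(2\pi\gamma)$ in his notation. The arXiv version of [1] prints $I/(2\gamma)$; the constant is computed in §5.

**Theorem 4 (sharpness).** *Law (4) and each of the four values of $b_j$ in (3) occur for smooth connected windows. More precisely:*

*(a) For every $d$, the exponential, $\varepsilon/L$ and $\varepsilon$ laws occur for expanding discs.*

*(b) For every $d$ there is $\rho_2>0$ such that the ellipse with semi-axes $\rho_2(1\pm\varepsilon)$ has an eigenvalue $1-(c+o(1))\varepsilon^2L$, with $c>0$.*

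*(c) For small $d$, the law $\varepsilon/\sqrt L$ occurs for a deformation of an annulus.*

I have not found the rates $\varepsilon^2L$ and $\varepsilon/\sqrt L$ in earlier work on this problem. Allowing $\dim\mathcal B>1$ is essential even for the simplest window: Lemma 6 shows that a disc with $a\not\equiv0$ has $\dim\mathcal B\ge3$, so [1, Theorem 1.6] never applies to a disc.

## 2. Reduction to finite dimensions

We use the standard Dirichlet-to-Neumann and Schur complement reductions, keeping the logarithmic terms exact.

### 2.1. A form on a bounded domain

Take $R$ so large that $\overline\omega$ and the support of the deformation lie in $\{\rho<R\}$. Put $Z=\Pi_\omega\cap\{\rho<R\}$. Let $X$ be the Hilbert space of restrictions to $Z$ of functions in $H_0^1(\Pi_\omega)$, with the $H^1(Z)$ norm. It embeds compactly in $L^2(Z)$, by restriction to the upper and lower cylinders.

Let $1=\lambda_1^\perp<\lambda_2^\perp\le\cdots$ be the Dirichlet eigenvalues of $(-d,0)\cup(0,\pi)$, with normalized eigenfunctions $\chi_j$. Let $u_{jm}$ be the coefficients of $u|_{\rho=R}$ in the basis $(2\pi)^{-1/2}e^{im\varphi}\chi_j$ of $L^2(d\varphi\,dx_3)$. Extend $a$ and $p$ to $X$ by writing the sum of the modes $(1,0)$ and $(1,\pm1)$ as $(a+p\cdot x'/R^2)\chi$. Then
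$$A[u]:=\Gamma a(u)^2=|u_{10}|^2,\qquad P[u]:=\tfrac\Gamma2|p(u)|^2=R^2\big(|u_{11}|^2+|u_{1,-1}|^2\big).$$

Let $K_m$ be the Macdonald function, $\Lambda_m(z)=-zK_m'(z)/K_m(z)$ and $\Lambda_m(0)=m$. For $t\ge0$ define
$$\begin{aligned}q_{\varepsilon,t}[u]={}&\int_Z\Big(|(D\Phi_\varepsilon)^{-T}\nabla'u|^2+|\partial_3u|^2-(1-t)u^2\Big)\det D\Phi_\varepsilon\,dx\\&+\sum_{j,m}\Lambda_{|m|}\Big(R\sqrt{\lambda_j^\perp-1+t}\Big)|u_{jm}|^2 .\end{aligned}$$

For $t>0$, the sum is the least value of $\int_{\rho>R}(|\nabla u|^2-(1-t)u^2)$ among extensions of $u$, and this exterior form is positive definite. Hence $q_{\varepsilon,t}$ is bounded on $X$. By the min-max principle, $n_-(q_{\varepsilon,t})$ is the number of eigenvalues of $H_{\omega_\varepsilon}$ below $1-t$. The kernel of $q_{\varepsilon,t}$ is the pulled-back eigenspace at $1-t$.

As $t\downarrow0$ the forms decrease to $q_{\varepsilon,0}$, so $N(\omega_\varepsilon)=n_-(q_{\varepsilon,0})$. The form $q_{\varepsilon,0}$ is analytic in $\varepsilon$, for both signs of $\varepsilon$, and is a compact perturbation of a coercive form. Separation of variables identifies $\ker q_{0,0}$ with $\mathcal B$.

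Put $\sigma=\sigma(t)=\Lambda_0(R\sqrt t)$. The expansions of $K_0$ and $K_1$ give a constant $c_0$ with
$$1/\sigma(t)=-\tfrac12\ln t+c_0+O(t\ln^2t).\tag{6}$$
The Bessel recurrences give the exact identity $\Lambda_1(z)=1+z^2/\Lambda_0(z)$.

For any mode other than $(1,0)$ and $(1,\pm1)$, let $y_t(\rho)$ be the decaying exterior solution with $y_t(R)=1$. By Green's formula, its coefficient $\Lambda$ exceeds the value at $t=0$ by $t\int_R^\infty y_ty_0\,\rho\,d\rho$. By the maximum principle $0<y_t\le y_0$, and $y_0$ is bounded by $(R/\rho)^2$ or by $e^{-c(\rho-R)}$, uniformly in the mode. Therefore
$$q_{\varepsilon,t}=q_{\varepsilon,0}+\sigma A+t\,(W_{\varepsilon,t}+\sigma^{-1}P),\tag{7}$$
where the forms $W_{\varepsilon,t}\ge0$ are uniformly bounded. By dominated convergence they tend pointwise to a form $W$ as $\varepsilon,t\to0$. This form is positive definite on $\mathcal B$ and equals $\|\cdot\|^2$ on $\mathcal E$.

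### 2.2. The Schur complement

Write $X=\mathcal B\oplus Y$. The form $q_{0,0}$ is boundedly invertible on $Y$. For $q$ close to $q_{0,0}$ and $\Psi\in\mathcal B$, let $E_q\Psi$ be the unique element of $\Psi+Y$ that is $q$-orthogonal to $Y$. Put $S_q[\Psi]=q[E_q\Psi]$.

Both $E_q$ and $S_q$ are analytic in $q$. The $q$-orthogonal splitting $X=E_q\mathcal B\oplus Y$ gives
$$n_-(q)=N(\omega)+n_-(S_q),\qquad\ker q=E_q\ker S_q .$$
The derivative of $S_q[\Psi]$ in a direction $q'$ is $q'[E_q\Psi]$, because the derivative of $E_q\Psi$ lies in $Y$.

Let $S(\varepsilon)$, $S(\varepsilon,\sigma)$ and $F(\varepsilon,t)$ be the Schur complements of $q_{\varepsilon,0}$, $q_{\varepsilon,0}+\sigma A$ and $q_{\varepsilon,t}$. Differentiating in $\varepsilon$ gives
$$S(\varepsilon)=-\varepsilon B+O(\varepsilon^2).\tag{8}$$

Let $y_\varepsilon\in Y$ solve $q_{\varepsilon,0}(y_\varepsilon,\cdot)=\sqrt\Gamma\,a$ on $Y$. Put $h(\varepsilon)=\sqrt\Gamma\,a(y_\varepsilon)$ and $v_\varepsilon=\sqrt\Gamma\,a\circ E_{q_{\varepsilon,0}}$. Adding $\sigma A$ changes $E_q\Psi$ by $-\sigma(1+\sigma h)^{-1}v_\varepsilon(\Psi)y_\varepsilon$. Hence
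$$S(\varepsilon,\sigma)=S(\varepsilon)+\frac{\sigma}{1+\sigma h(\varepsilon)}\,v_\varepsilon^2,\qquad v_\varepsilon=\sqrt\Gamma\,a+O(\varepsilon),\tag{9}$$
with $h$ and $v_\varepsilon$ analytic.

Now integrate the derivative of $S_q$ along the last term of (7). This gives $F=S(\varepsilon,\sigma(t))+tG$, where $G[\Psi]$ is an average of $(W_{\varepsilon,t}+\sigma^{-1}P)[E\Psi]$ over maps $E=\mathrm{id}+O(|\varepsilon|+\sigma)$. Thus, on $\mathcal B$,
$$F(\varepsilon,t)=S(\varepsilon,\sigma(t))+tG,\qquad cW\le G\le C\sigma^{-1}W.\tag{10}$$
Replacing $E\Psi$ by $\Psi$ changes $(\sigma^{-1}P[E\Psi])^{1/2}$ by $O((|\varepsilon|+\sigma)\sigma^{-1/2})W[\Psi]^{1/2}$. So, in the sense of two-sided inequalities of forms,
$$G=(1+o(1))(W+\sigma^{-1}P)\qquad\text{if }\varepsilon,\ t,\ \varepsilon^2/\sigma\to0.\tag{11}$$

By (8)–(10), $F\ge(ct-C|\varepsilon|)W$ for all $t$ in a fixed interval $(0,t_0]$. So $N(\omega)$ eigenvalues stay below $1-t_0$, and the remaining gaps satisfy $t_j=O(\varepsilon)$. Moreover,
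$$J=n_-(S(\varepsilon)),\qquad\#\{j:t_j>t\}=n_-(F(\varepsilon,t)),\qquad\#\{j:t_j=t\}=\dim\ker F(\varepsilon,t).\tag{12}$$

## 3. Proof of Theorem 1

By Rellich's theorem [9, II.6], an analytic one-parameter family of symmetric matrices has analytic eigenvalues and an analytic orthonormal eigenbasis. Hence $J$ is constant for small $\varepsilon>0$. The bounds on $J$ follow from (8).

### 3.1. Roots of real-rooted polynomials

Treat $\sigma>0$ as an independent variable. Call a limit *admissible* if $\varepsilon\to0$ and $\sigma\asymp1/\big|\ln|\varepsilon|\big|$. The next lemma is a two-parameter version of Rellich's argument excluding fractional powers.

**Lemma 5.** *Let $D(\tau)=\sum_{i=0}^nc_i(\varepsilon,\sigma)\tau^i$ have coefficients real-analytic near $(0,0)$. Suppose it has degree $n$ and only real roots for all small real $\varepsilon$ and small $\sigma>0$. In admissible limits with $\varepsilon>0$, each ordered root is either eventually zero or satisfies*
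$$\tau\sim z\,\varepsilon^k\sigma^\alpha,\qquad z\ne0,\quad k\in\mathbb Z,\quad2\alpha\in\mathbb Z,$$
*with $z,k,\alpha$ independent of the admissible limit. If $\alpha\notin\mathbb Z$, another root is asymptotic to $-z\varepsilon^k\sigma^\alpha$. If all $c_i$ are affine in $\sigma$, then $|\alpha|\le1$.*

*Proof.* In an admissible limit, $|\varepsilon|$ is smaller than every power of $\sigma$. So each $c_i\not\equiv0$ satisfies $c_i\sim C_i\varepsilon^{k_i}\sigma^{\alpha_i}$, where $(k_i,\alpha_i)$ is the lexicographically least exponent in its Taylor series.

For $(k,\alpha)\in\mathbb Q^2$, let $\mathcal I$ be the set of indices minimizing $(k_i+ik,\alpha_i+i\alpha)$ lexicographically. Substitute $\tau=|\varepsilon|^k\sigma^\alpha z$ and divide by the size of the dominant terms. According to the sign of $\varepsilon$, the polynomial converges to
$$D_\pm(z)=\sum_{i\in\mathcal I}(\pm1)^{k_i}C_iz^i .$$
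By Hurwitz's theorem, $D_+$ and $D_-$ have only real roots, and each nonzero root of $D_+$ gives a root of $D$ with the corresponding asymptotics. There are $\max\mathcal I-\min\mathcal I$ such roots. Summing over the edges of the Newton polygon accounts for all roots that do not vanish identically.

On $\mathcal I$, the numbers $k_i+ik$ and $\alpha_i+i\alpha$ are constant. So if $D_+(z)=0$, then $D_-(e^{\pi\mathrm ik}z)=0$ and $D_+(e^{2\pi\mathrm i\alpha}z)=0$. For $z\neq0$, reality of these roots gives $k\in\mathbb Z$, $2\alpha\in\mathbb Z$, and the claim about $-z$.

Finally, $\alpha=(\alpha_{i'}-\alpha_i)/(i-i')$ for distinct $i,i'\in\mathcal I$. In the affine case $\alpha_i\in\{0,1\}$, so $|\alpha|\le1$. ∎

### 3.2. The power laws

Let $\tau_1\ge\tau_2\ge\cdots$ be the eigenvalues of $-S(\varepsilon,\sigma)$ relative to $W+\sigma^{-1}P$. Lemma 5 applies to $\det(\sigma S+\tau(\sigma W+P))$. By (9), $S$ is nondecreasing in $\sigma$. The min-max principle then restricts the exponents in $\tau_j\sim z\varepsilon^k\sigma^\alpha$ in three ways.

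1. While it is positive, $\tau_j/\sigma$ is nonincreasing in $\sigma$, being an eigenvalue of $-S$ relative to $\sigma W+P$. Comparing $\sigma$ with $2\sigma$ gives $\alpha\le1$ for positive roots.
2. While $\tau_j$ is negative, $|\tau_j|$ is nondecreasing in $\sigma$. So $\alpha\ge0$ for negative roots.
3. Let $\tau_j^0$ be the eigenvalues of $-S$ relative to $W$. By (9), $(1+\sigma h)\det(S+\tau W)$ is affine in $\sigma$, so their exponents satisfy $\alpha^0\ge-1$. If $\tau_j>0$, then $c\sigma\tau_j^0\le\tau_j\le\tau_j^0$. Hence both have the same $k$, and $\alpha\ge\alpha^0\ge-1$.

A non-integer $\alpha$ belongs to both a positive and a negative root, so it equals $\frac12$. Thus positive roots have $\alpha\in\{-1,0,\frac12,1\}$. They also have $k\ge1$, because $S\ge-C\varepsilon W$.

For a positive root and fixed $\eta\in(0,1)$, put
$$t_\pm=(1\pm\eta)\,z\,\varepsilon^k(kL/2)^{-\alpha}.$$
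By (6), $\sigma(t_\pm)\sim2/(kL)$, so $t_\pm/\tau_j(\varepsilon,\sigma(t_\pm))\to1\pm\eta$. By (10) and (11), for small $\varepsilon$,
$$n_-(F(\varepsilon,t_-))\ge j>n_-(F(\varepsilon,t_+)).$$
Hence $t_-<t_j\le t_+$. This proves (3), with $b_j=-\alpha$, for all $j\le J'$, where $J'=n_-(S(\varepsilon,\sigma))$ in admissible limits.

### 3.3. The exceptional eigenvalue

Since (9) is a nonnegative perturbation of rank at most one, $J'\in\{J,J-1\}$. Suppose $J'=J-1$. In an analytic $W$-orthonormal basis write
$$S(\varepsilon)=\sum\lambda_i(\varepsilon)x_i^2,\qquad v_\varepsilon=\sum v_i(\varepsilon)x_i .$$
If $\lambda_i\equiv0$, then $v_i\equiv0$. Otherwise, adding multiples of the $i$-th basis vector would move a maximal negative subspace of $S(\varepsilon)$ into $\ker v_\varepsilon$, giving $J'=J$.

Delete these indices and call the remaining block $S'$. Then
$$\det S'(\varepsilon,\sigma)=\frac{1-\sigma\Theta(\varepsilon)}{1+\sigma h(\varepsilon)}\prod\lambda_i,\qquad\Theta=-h-\sum\frac{v_i^2}{\lambda_i}.\tag{13}$$
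The function $\Theta$ is meromorphic. By monotonicity in $\sigma$, we have $n_-(S')=J$ exactly when $\sigma\Theta<1$. Since this fails in admissible limits, $\Theta$ has a pole and $\Theta\ge c/\varepsilon$.

Take $t=t_J$ and $\sigma=\sigma(t)$. By (12), the $J$-th lowest eigenvalue of $F$ is zero. By (10), the $J$-th lowest eigenvalue of $S(\varepsilon,\sigma)$ lies in $[-Ct/\sigma,0)$. It is negative, so $1/\sigma>\Theta\ge c/\varepsilon$, and (6) gives $t/\sigma=O(e^{-c'/\varepsilon})$.

Thus $\det S'$ is exponentially small. Since $|\prod\lambda_i|$ is bounded below by a power of $\varepsilon$, and $\Theta$ grows at most like a power of $1/\varepsilon$, (13) yields
$$1/\sigma=\Theta+O(e^{-c''/\varepsilon}).$$
By (6) this is (4), with $M=2\Theta-2c_0$.

### 3.4. Eigenfunctions

An eigenfunction is a multiple of $E_q\Psi$, where $q=q_{\varepsilon,t}$, $t=t_j=O(\varepsilon)$, $\Psi\in\ker F$ and $W[\Psi]=1$. The description of $G$ gives $G=\sigma^{-1}P+O(1+\varepsilon/\sigma)$ in norm. Therefore
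$$F=\sigma(1+\sigma h)^{-1}A+t\sigma^{-1}P+O(\varepsilon).$$
Diagonalize the nonnegative forms $A$ and $P$ simultaneously on $\mathcal B$. Then $F(\Psi,\cdot)=0$ gives
$$\sigma A[\Psi]^{1/2}+t\sigma^{-1}P[\Psi]^{1/2}=O(\varepsilon).$$
By (7), $q(\Psi,\cdot)=O(\varepsilon)$ on $X$. So $E_q\Psi-\Psi=O(\varepsilon)$. ∎

## 4. Proof of Theorem 2

Let $\sigma(t)\asymp1/L$. Use (8)–(11), and estimate the cross term in (9) by $2\sigma\varepsilon|a|\le\sigma^2a^2+\varepsilon^2$. This gives
$$F=-\varepsilon B+(1+o(1))\,Q+O(\varepsilon^2),\qquad Q=\Gamma\sigma a^2+\frac{\Gamma t}{2\sigma}|p|^2+tW .$$

In each case below we multiply the summands of a decomposition of $\mathcal B$ by factors that are $o(1/\varepsilon)$ and keep $Q$ bounded. The error terms then tend to zero. If the rescaled form $Q-\varepsilon B$ has a nondegenerate limit, the negative index of that limit equals $\#\{j:t_j>t\}$ for small $\varepsilon$, by (12). The parameter $x>0$ is fixed and avoids finitely many values.

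Choose complements so that
$$\mathcal E=\mathcal E'\oplus\mathcal R,\qquad\mathcal B_0=\mathcal E\oplus\mathcal C,\qquad\mathcal B=\mathcal B_0\oplus\mathcal S .$$
Since $B$ is nondegenerate on $\mathcal E'$, we may assume $B(\mathcal E',\mathcal C)=0$. Put $\mathcal K=\ker(B|_{\mathcal B_0})$ and $\mathcal R_0=\mathcal K\cap\mathcal E$.

**(a)** At the three scales below, $\sigma\sim2/L$. We always scale $\mathcal S$ by $\sigma^{-1/2}$. It contributes a decoupled positive block, which we omit.

*The scale $t=x\varepsilon$.* Scale $\mathcal E$ by $\varepsilon^{-1/2}$ and $\mathcal C$ by $(\varepsilon L)^{-1/2}$. The limit is
$$(x\|\cdot\|^2-B)|_{\mathcal E}\oplus\tfrac{\Gamma x}4|p|^2\big|_{\mathcal C}.$$
Its index is $\#\{\mu_i>x\}$.

*The scale $t=x\varepsilon/\sqrt L$.* Scale $e\in\mathcal E'$, $r\in\mathcal R$, $c\in\mathcal C$ by $\varepsilon^{-1/2}$ times $1$, $L^{1/4}$, $L^{-1/4}$, respectively. The limit is
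$$-B[e]+x\|r\|^2-2B(r,c)+\tfrac{\Gamma x}4|p(c)|^2 .$$
By the singular value decomposition, its index is $\#\{\mu_i\}+\#\{2s_i/\sqrt\Gamma>x\}$.

*The scale $t=x\varepsilon/L$.* Scale $\mathcal R_0$ by $t^{-1/2}$, which gives a decoupled positive block. Scale a complement of $\mathcal R_0$ in $\mathcal B_0$ by $\varepsilon^{-1/2}$. There the limit is $B_x=\frac{\Gamma x}4|p|^2-B$, viewed on $\mathcal B_0/\mathcal R_0$.

Write $\mathcal C=\mathcal C_1\oplus\mathcal C_2$ with $\mathcal C_2=\mathcal C\cap\mathcal P\cong\mathcal P/\mathcal R$. Then
$$B_x[e+r+c_1+c_2]=-B[e]-2B(r,c_1)+B_x[c_1+c_2].$$
The pairing of $\mathcal R/\mathcal R_0$ with $\mathcal C_1$ is perfect, and $\dim\mathcal C_1=\#\{s_i\}$. So shifting $r$ by a linear function of $(c_1,c_2)$ replaces the last term by $B_x[c_2]$. The index is
$$\#\{\mu_i\}+\#\{s_i\}+\#\{4\nu_i/\Gamma>x\}.$$
The same algebra at $x=0$ shows that the three lists have $J_0$ entries in total. The three counts prove (a).

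**(b)** Take $\Psi_s\in\mathcal S$ with $a(\Psi_s)=1$. Write $\mathcal B_0=\mathcal B'\oplus\mathcal K$ and $\mathcal K=\mathcal R_0\oplus\mathcal K'$. Let $t=x\varepsilon^2L$, so that $\sigma\sim1/L$.

Scale $u\in\mathcal B'$, $r\in\mathcal R_0$, $w\in\mathcal K'$ and $z\Psi_s$ by $\varepsilon^{-1/2}$, $\varepsilon^{-1}L^{-1/2}$, $\varepsilon^{-1}L^{-1}$ and $L^{1/2}$. The limit is
$$-B[u]+xP[w]+x\|r\|^2-2zB(r,\Psi_s)+\Gamma z^2 .$$
The solutions of (5) in $\mathcal E$ are exactly the $r\in\mathcal R_0$ with $B(r,\Psi_s)=1$. So the functional $B(\cdot,\Psi_s)$ has norm $1/\|\Psi_*\|$ on $\mathcal R_0$. The index is therefore $J_0+1$ if $x\Gamma\|\Psi_*\|^2<1$, and $J_0$ if $x\Gamma\|\Psi_*\|^2>1$. This proves (b).

**(c)** Here $J=n_+(B)$. The space $\mathcal B_0$ is the $B$-orthogonal complement of $\Psi_*$, and $B[\Psi_*]=a(\Psi_*)$. This gives the stated values of $J$.

If $\Psi_*\in\mathcal B_0\setminus\mathcal E$, then $\mathcal K=\mathbb R\Psi_*$. Take $t=x\varepsilon^2$, and scale $u\in\mathcal B'$, $y\Psi_*$, $z\Psi_s$ by $\varepsilon^{-1/2}$, $\varepsilon^{-1}L^{-1/2}$, $L^{1/2}$. The limit is
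$$-B[u]+xP[\Psi_*]y^2-2yz+\Gamma z^2 .$$
Its index drops from $J_0+1$ to $J_0$ at $x=1/(\Gamma P[\Psi_*])$, as claimed.

If $a(\Psi_*)>0$, then (13) holds with no deleted indices. By (8) and (9), $\Theta=\Gamma a(\Psi_*)/\varepsilon+O(1)$. So $\sigma\Theta>1$ in admissible limits, and §3.3 applies. ∎

## 5. Proof of Theorem 3

**(a)** This is the computation behind the Griffith–Irwin formula of fracture mechanics. Regard $V$ as a horizontal vector field. The integrand in (2) equals $\operatorname{div}\mathbf T$, where
$$\mathbf T=2(V\cdot\nabla\Psi)\nabla\Psi-(|\nabla\Psi|^2-\Psi^2)V .$$
The normal component of $\mathbf T$ vanishes on the walls.

The remainder in (1) is $O(r)$, vanishes on the wall, and has Laplacian $O(r^{-1/2})$. Rescaled interior and boundary gradient estimates show that its gradient is bounded. Therefore
$$\mathbf T\cdot e_r=-\frac{\beta l_\Psi^2}{r}\Big(\frac12\sin^2\frac\theta2+\frac14\cos\theta\Big)+O(r^{-1/2}).$$
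Apply the divergence theorem outside a tube around the edge, and let its radius tend to zero. The result is $B[\Psi]=\frac\pi2\int\beta l_\Psi^2\,ds$.

For injectivity we use a Rellich identity: repeat the computation with $V=x'$ on $\{\rho<R\}$ and let $R\to\infty$. At infinity $\Psi=g(x')\chi$ up to exponentially small terms, with $g=O(1)$ and $\nabla g=O(\rho^{-2})$. Since $\int(\chi'^2-\chi^2)\,dx_3=0$, the flux of $\mathbf T$ through $\rho=R$ tends to zero. Also
$$\int_{\rho<R}(|\nabla\Psi|^2-\Psi^2)=\int_{\rho=R}\Psi\,\partial_\rho\Psi\to0 .$$
Hence
$$\frac\pi2\int_{\partial\omega}(x'\cdot\mathbf n)\,l_\Psi^2\,ds=2\int_{\Pi_\omega}|\nabla'\Psi|^2\,dx.\tag{14}$$
If $\nabla'\Psi=0$, then $\Psi=a\chi$. This solves the equation across the window only for $a=0$. So (14) is strictly positive for $\Psi\ne0$.

**(b)** The $\delta$-neighbourhood of $\omega$ is $\omega_\delta$ for a deformation with $\beta=1$. Domain monotonicity and Theorem 1 give $N(\omega')\le N(\omega)+\dim\mathcal B$.

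For the converse, let $X'\supset X$ be the space associated with $\omega'$. The form $q=q_{0,0}$ is given by the same formula on both spaces. We claim that no nonzero $\Psi\in\mathcal B$ satisfies $q(\Psi,X')=0$.

Such a $\Psi$ would solve the equation in $\Pi_{\omega'}$ and vanish on the nonempty open part $\omega'\setminus\overline\omega$ of the plane $x_3=0$. Its even part in $x_3$ has zero Cauchy data there, so it vanishes for $|x_3|<d$ by analyticity. If $d=\pi$, this gives $\Psi=0$. If $d<\pi$, then $\Psi$ is an exponentially decaying Dirichlet solution in the lower layer, whose spectrum starts above $1$. So it vanishes there, and hence everywhere. The claim follows.

Let $X_-\subset X$ be a negative subspace of dimension $N(\omega)$, and let $(\Psi_i)$ be a basis of $\mathcal B$. By the claim there are $w_j\in X'$ with $q(\Psi_i,w_j)=\delta_{ij}$. We may take them $q$-orthogonal to $X_-$. For small $\eta>0$, the form $q$ is negative definite on $X_-\oplus\operatorname{span}\{\Psi_i-\eta w_i\}$. Thus $N(\omega')\ge N(\omega)+\dim\mathcal B$.

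**(c)** Insert $B[\Psi]=\pi I/2$ in Theorems 1 and 2. ∎

## 6. Proof of Theorem 4

Let $\omega$ be a disc or an annulus centred at $0$. *Sector $m$* consists of the functions $\psi(\rho,x_3)\cos m\varphi$. Let $N_m$ count the eigenvalues below $1$ in this sector. Call $\omega$ *$m$-critical* if the sector contains a nonzero element of $\mathcal B$. For $m\ge2$ such an element lies in $\mathcal E$. We use three facts.

**(F1)** If $\omega$ is not $m$-critical, then $N_m$ is locally constant as a function of the radii. Indeed, $q_{0,0}$ is invertible in the sector, and its pull-back by radial maps depends continuously on the radii.

**(F2)** Put $\kappa^2=1-\pi^2/(\pi+d)^2$. Then $N_m$ lies between the numbers of Dirichlet and of Neumann eigenvalues of $\omega$ below $\kappa^2$ in sector $m$. This is bracketing along $\partial\omega\times(-d,\pi)$, as in [1, Theorem 1.2].

**(F3)** For $\Psi\in\mathcal B$, put $f=\Psi(\cdot,0)$ and $g=\int_0^\pi\Psi\sin x_3\,dx_3$. Integration by parts gives $-\Delta g=f$ in $\mathbb R^2$. Since $g$ is bounded, $\int f=0$. If $\Psi$ decays exponentially, then $g$ vanishes outside the outer circle, so $f$ is orthogonal to all harmonic polynomials.

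### 6.1. Discs

**Lemma 6.** *Let $\omega$ be a disc.*

*(i) A nonzero $\Psi\in\mathcal B$ in sector $0$ has $a(\Psi)\ne0$, and one in sector $1$ has $p(\Psi)\ne0$.*

*(ii) The disc is $0$-critical if and only if it is $2$-critical.*

The analogue of (ii) for a circular potential well is a Bessel function identity; compare [4].

*Proof.* Put $\Delta_m=\partial_\rho^2+\rho^{-1}\partial_\rho-m^2\rho^{-2}$ and
$$T_m\psi=\rho^{-m}\int_0^\rho\psi(s,x_3)s^{m+1}ds,\qquad T_\infty\psi=\int_\rho^\infty\psi(s,x_3)\frac{ds}s .$$
For profiles regular on the axis, and decaying in the last identity, direct differentiation gives
$$\Delta_mT_m-T_m\Delta_m=2,$$
$$\Delta_2(1-2\rho^{-2}T_0)=(1-2\rho^{-2}T_0)\Delta_0,\qquad\Delta_0(1-2T_\infty)=(1-2T_\infty)\Delta_2 .$$
The first two identities apply in each open layer and in $\omega\times(-d,\pi)$. These three sets cover $\Pi_\omega$.

(i) Otherwise $\Psi=\psi\cos m\varphi$ decays exponentially. By (F3), $U=(T_m\psi)\cos m\varphi$ vanishes on the walls. It is locally in $H^1_0$, it is bounded near infinity together with $\partial_\rho U$, and $(\Delta+1)U=2\Psi$. Green's formula gives $2\|\Psi\|^2=0$, a contradiction.

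(ii) If $\psi\in\mathcal B$ is radial and nonzero, put $\psi_2=\psi-2\rho^{-2}T_0\psi$. It vanishes on the walls by (F3), so $\psi_2\cos2\varphi\in\mathcal B$. It is nonzero, because $\nabla'\psi\not\equiv0$ and
$$\partial_\rho(\rho^2\psi_2)=\rho^2\partial_\rho\psi.\tag{15}$$

Conversely, let $\psi_2\cos2\varphi\in\mathcal B$ be nonzero, and put $\psi=\psi_2-2T_\infty\psi_2$. This function is locally in $H^1_0$, solves the equation in each open layer, and satisfies (15). Its trace is smooth in $\omega$, so it is smooth up to the open window from each side. By (15), the jump of $\partial_3\psi$ across the window is constant. Subtracting a multiple of $\chi$ removes the jump. The result is a radial element of $\mathcal B$, nonzero by (15). ∎

For $m\ge1$, let $\rho_m$ be the infimum of the radii for which $N_m\ge1$. By (F2), $0<\rho_m<\infty$. By (F1), this disc is $m$-critical. The form $q_{0,0}$ is nonnegative in its sector $m$, because a negative direction would persist for slightly smaller radii.

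**Proof of Theorem 4(a).** Take $\beta=1$, so that $B>0$ by Theorem 3(a). By Lemma 6, at radius $\rho_1$ we have $\mathcal B_0\ne\mathcal E$. At radius $\rho_2$ we have $\mathcal E\ne0$ and $a\not\equiv0$. Theorem 2 gives the three laws.

**Proof of Theorem 4(b).** The quantity $q_{0,0}[\psi\cos m\varphi]$ is strictly increasing in $m\ge1$. Hence the disc of radius $\rho_2$ is not $m$-critical for any $m\ge3$.

Let $\Psi_0$ and $\Psi_2$ be its nonzero solutions in sectors $0$ and $2$. By Theorem 3(a) they are unique up to factors, $l_{\Psi_0}$ is a nonzero constant, and $l_{\Psi_2}$ is a nonzero multiple of $\cos2\varphi$.

The ellipses correspond to $V=(x_1,-x_2)$ near $\overline\omega$, so $\beta=\rho_2\cos2\varphi$. Since $\cos^22\varphi=\frac12(1+\cos4\varphi)$, the functional $B(\Psi_2,\cdot)$ vanishes on angular frequencies $1$ and $2$ but not on $\Psi_0$. It is therefore a nonzero multiple of $a$, and Theorem 2(b) applies.

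### 6.2. Annuli: proof of Theorem 4(c)

*Step 1: a doubly critical annulus.* Consider $\{\xi<\kappa\rho<\xi+w\}$ with $2\le\xi\le100$. By the min-max principle, the $i$-th Dirichlet and Neumann eigenvalues in sector $m$ satisfy
$$\frac{\lambda^D_{m,i}}{\kappa^2}\le\Big(\frac{i\pi}w\Big)^2+\frac{m^2}{\xi^2},\qquad\frac{\lambda^N_{m,i}}{\kappa^2}\ge\frac{\xi}{\xi+w}\Big(\frac{(i-1)\pi}w\Big)^2+\frac{m^2}{(\xi+w)^2}.$$
Put $w(\xi)=\inf\{w:N_1\ge3\}$. By (F2), $1\le w(\xi)\le11$ and $w(100)\ge5$. By (F1), the annulus of width $w(\xi)$ is $1$-critical.

The function $w(\xi)$ is continuous. Indeed, for fixed $\xi$, Theorem 3(b) shows that a bounded interval contains only finitely many critical widths. So we can apply (F1) at noncritical widths arbitrarily close to $w(\xi)$ on either side, and use the monotonicity of $N_1$ in $w$.

Along this curve, (F2) gives $N_{13}=0$ at $\xi=2$ and $N_{13}\ge1$ at $\xi=100$. By (F1), some annulus on the curve is also $13$-critical. Choose one for each $d$. It has $\mathcal E\ne0$.

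*Step 2: for small $d$, its sector-$1$ solution has $p\ne0$.* Suppose instead that this solution $\Psi$ decays exponentially along a sequence $d\to0$. Take $f,g$ from (F3). The Fourier transform in $x'$ gives, as in [7],
$$\int\mathfrak m(|\eta|^2)\,\hat f\,\overline{\hat\phi}\,d\eta=0,\qquad\mathfrak m(s)=\sqrt{s-1}\,\big(\coth(\pi\sqrt{s-1})+\coth(d\sqrt{s-1})\big),$$
for $\phi=f$ and for all $\phi\in C_c^\infty(\omega)$. Uniformly in $s>0$ and $d\le1$,
$$\mathfrak m(s)=\frac1d-\frac2{\pi s}+e_d(s),\qquad-C\le e_d(s)\le C(1+\sqrt s).$$

Pass to the variable $y=\kappa x'$, and rescale $f,g$ so that $\|f\|_{L^2}=1$ and $-\Delta_yg=f$. Then
$$\langle f,\phi\rangle-\frac{2d}{\pi\kappa^2}\langle g,\phi\rangle+d\int e_d(\kappa^2|\eta|^2)\,\hat f\,\overline{\hat\phi}\,d\eta=0,\qquad\frac{2d}{\pi\kappa^2}\to1.\tag{16}$$
Taking $\phi=f$ gives $\|g\|_{L^2}\ge1-o(1)$.

The functions $g$ are supported in $\{|y|\le111\}$ and bounded in $H^2$. Along a subsequence they converge, weakly in $H^2$ and strongly in $L^2$, to some $g_\infty\ne0$. We may also assume that the rescaled annuli converge to an annulus $\Omega$. By (16), $-\Delta g_\infty=\mathbf 1_\Omega\, g_\infty$.

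But $g_\infty$ lies in sector $1$ and has compact support. Uniqueness for the radial ordinary differential equation gives $g_\infty=0$, a contradiction.

*Step 3: the deformation.* On the inner circle $x'\cdot\mathbf n<0$. So by (14), the restriction of $l_\Psi$ to the outer circle determines $\Psi$. These restrictions are trigonometric polynomials, since $\mathcal B$ is finite-dimensional and rotation invariant.

Fix $0\ne e\in\mathcal E$. The map $\Psi\mapsto l_el_\Psi$, restricted to the outer circle, is then injective. By Theorem 3(a), we can choose a smooth $\beta$, vanishing on the inner circle, so that $B(e,\cdot)$ is any prescribed functional on $\mathcal B$.

Prescribe the first component of $p$. Then $e\in\mathcal R$, and by Step 2 the pairing of $\mathcal R$ with $\mathcal B_0/\mathcal E$ is nonzero. Theorem 2(a) gives a gap asymptotic to $c\,\varepsilon/\sqrt L$ with $c>0$. ∎

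## References

1. D. Borisov, *On the spectrum of two quantum layers coupled by a window*, J. Phys. A 40 (2007); arXiv:math-ph/0702023.
2. D. Borisov, *Discrete spectrum of a pair of non-symmetric waveguides coupled by a window*, Sb. Math. 197 (2006), 475–504.
3. D. Borisov, P. Exner, R. Gadyl'shin, *Geometric coupling thresholds in a two-dimensional strip*, J. Math. Phys. 43 (2002), 6265–6278.
4. T. J. Christiansen, K. Datchev, C. Griffin, *Persistence and disappearance of negative eigenvalues in dimension two*, arXiv:2401.04622.
5. M. Costabel, M. Dauge, R. Duduchava, *Asymptotics without logarithmic terms for crack problems*, Comm. Partial Differential Equations 28 (2003), 869–926.
6. P. Exner, S. Vugalter, *Bound-state asymptotic estimates for window-coupled Dirichlet strips and layers*, J. Phys. A 30 (1997), 7863–7878.
7. A. Hänel, T. Weidl, *Spectral asymptotics for the Dirichlet Laplacian with a Neumann window via a Birman–Schwinger analysis of the Dirichlet-to-Neumann operator*, arXiv:1511.05529.
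8. H. Holden, *On coupling constant thresholds in two dimensions*, J. Operator Theory 14 (1985), 263–276.
9. T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.
10. M. Klaus, B. Simon, *Coupling constant thresholds in nonrelativistic quantum mechanics. I. Short-range two-body case*, Ann. Phys. 130 (1980), 251–281.
11. H. Najar, F. Chogle, *Spectral analysis of a quantum waveguide with elliptical window*, arXiv:2603.14121.
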